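\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}
\newcommand{\dd}{\mathrm d}
\newcommand{\der}[2]{\frac{\dd #1}{\dd #2}}
\newcommand{\EE}{\mathcal E}
\newcommand{\TT}{\mathcal T}

\title{The image of a naked singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how the central naked singularity of a collapsing sphere
appears to a distant observer, for dust and for a class of solutions with
anisotropic pressures. All null geodesics leaving the singularity are
classified. For dust clouds of any size, and with pressure under explicit
inequalities that always hold for small clouds, they fill a closed disc in
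the observer's sky. Its rim consists exactly of the rays that wind
infinitely often around the centre. The disc opens with an explicit power
law and grows strictly towards the shadow of the final black hole, with
impact parameter below $3\sqrt3M$. This proves, without self-similarity,
the behavior found numerically by Nakao, Kobayashi and Ishihara.
\end{abstract}

\maketitle

\section{Introduction}

The central singularity formed in spherical collapse can emit light rays
with angular momentum, and so it can cover a finite part of the sky. For
dust these rays were studied in \cite{mn,djd,nm}. Nakao, Kobayashi and
Ishihara \cite{nki} integrated them numerically for a self-similar cloud of
mass $M$. They found that the largest impact parameter is carried by rays
that spiral out of the singularity, that it grows with time, and that it
approaches $3\sqrt3M$. They suggested that this value is an upper bound.

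Analytic work has given parts of this picture. Giamb\`o \cite{g} considered
the solutions with pressure of \cite{ggmp}, whose naked singularities are
labelled by an integer $n\le3$. For $n=3$ he obtained two families of
nonradial rays by linearizing the geodesic equations at their equilibria.
He also showed that, for a sufficiently small cloud, the spiralling family
has the larger impact parameters. Ortiz, Sarbach and Zannias described the
null geodesic flow of self-similar dust \cite{osz1}. For generic dust they
constructed an open family of singular rays, left open whether there are
others, and computed the shadow numerically \cite{osz}. More recently,
Giamb\`o and Lucamarini \cite{gl} proved that timelike photon surfaces
continuing $R=3M$ into a dust cloud exist, and reach the singularity,
exactly when the latter is naked. To our knowledge, the monotone growth of
the image and the bound on its size have not been proved even for
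self-similar dust.

Here we classify all singular rays for $n=1,2,3$, with no assumption on
their asymptotic form (Theorem \ref{thm:class}). We then determine the
image at every instant, for clouds that need not be small (Theorem
\ref{thm:disc}). We also prove the sharp bound $3\sqrt3M$ under weaker
hypotheses (Theorem \ref{thm:bound}) and find the rate at which the image
opens (Proposition \ref{prop:rates}). The main observation is that, with
area radius and energy as unknowns, the geodesic equations preserve an
order between rays.

Section \ref{sec:model} fixes the model. Section \ref{sec:local} treats
the rays near the singularity, and Section \ref{sec:far} follows them to
the observer. Section \ref{sec:end} discusses the results and their limits.

\section{The collapsing sphere}\label{sec:model}

\subsection{Interior solution}
In area--radius coordinates the metrics of \cite{ggmp} are
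\begin{equation}\label{eq:metric}
\dd s^2=-(\theta^0)^2+(\theta^1)^2+R^2\dd\Omega^2,\qquad
\theta^0=YG\,\dd r-\frac{\dd R}u,\quad\theta^1=uG\,\dd r,
\end{equation}
for $0<R\le r\le r_b$. The free functions are $Y(r,R)$ and the
Misner--Sharp mass $\Psi(r,R)$, and
\[
\chi=1-\frac{2\Psi}R,\qquad u^2=Y^2-\chi,\qquad
G=\int_R^r\frac{\partial_r(1/u)}{Y}(r,\sigma)\,\dd\sigma+\frac1{(Yu)(r,r)} .
\]
Subscripts $r,R$ on these functions denote partial derivatives. Note that
$G_R=u_r/(Yu^2)$. Dust is the case $\Psi=\Psi(r)$, $Y=Y(r)$.

We take $\Psi,Y$ of class $C^4$ on $0\le R\le r\le r_b$, with $Y>0$. We
require $u>0$ and $G>0$ for $R>0$, so the shells collapse without
crossing. At the centre $\Psi=O(r^3)$ and $Y=1+O(r^2)$, and the
coefficient $\alpha$ of $r^3$ in the Taylor expansion of $Ru^2$ is
positive. Write
\[
G(r,0)=\xi r^{n-1}+o(r^{n-1}),\qquad\xi>0,\qquad\omega=\xi/\alpha .
\]
By \cite[Theorem 5.2]{ggmp} the central singularity is locally naked if
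\begin{equation}\label{eq:naked}
n=1,\quad\text{or}\quad n=2,\quad\text{or}\quad
n=3\ \text{ and }\ \omega>\omega_{\rm crit}=\tfrac12(26+15\sqrt3).
\end{equation}
We assume \eqref{eq:naked} throughout.

\subsection{Exterior solution}
As in \cite{g}, the cloud is matched at $\Sigma=\{r=r_b\}$ to
\begin{equation}\label{eq:ext}
\dd s^2=-\chi\,\dd T^2+\chi^{-1}\dd R^2+R^2\dd\Omega^2,\qquad
\chi=1-\frac{2M(R)}R .
\end{equation}
Here $M$ is $C^2$, $M(R)=\Psi(r_b,R)$ for $R\le r_b$, and
$M_\infty=\sup M<\infty$. For dust this is the Schwarzschild metric. The
largest zero of $\chi$, denoted $R_h$, is the radius of the event horizon.
Along $\Sigma$ one has $\dd T/\dd R=-Y/(u\chi)$.

\subsection{Conditions on the matter}
The radial pressure is $-\Psi_R/(4\pi R^2)$. We impose the weak energy
condition, of which we use only \cite[(3.14)]{ggmp}
\begin{equation}\label{eq:wec}
\Psi_r\ge0,\qquad\Psi_R\ge0,\qquad R\Psi_{RR}\le2\Psi_R,
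\end{equation}
together with $\dd M/\dd R\ge0$. We suppose that the cloud has no gaps:
$\Psi_r>0$ for $0<r<r_b$.

Three further inequalities will be assumed only where stated:
\begin{gather}
RY_R<Y,\tag{A}\\
\partial_R(u/Y)\le0,\tag{B}\\
(R-2\Psi)\Psi_{rR}\le\left(\tfrac25-2\Psi_R\right)\Psi_r.\tag{C}
\end{gather}
The first bounds the acceleration $Y_R$ of the matter. The second says
that the speed $v=u/Y$ of a shell, relative to observers at constant $R$,
does not decrease as the shell falls. The third bounds the radial
pressure. \emph{All three hold identically for dust.} If $Y=Y(r)$ and
$\Psi_{rR}=0$, as in the anisotropic Tolman--Bondi--de Sitter models of
\cite{ggmp,g}, they reduce to $\Psi_R\le\min\{1/5,\Psi/R\}$.

\section{Null geodesics near the singularity}\label{sec:local}

\subsection{Equations of motion}
By a \emph{ray} we mean a future directed null geodesic, up to rotations
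and affine rescaling. The regular centre corresponds to $r\to0$ with $R/r$
tending to a positive limit. A ray is \emph{singular} if $r\to0$ and
$R/r\to0$ towards its past end.

Normalize a nonradial ray to unit angular momentum, and let a prime denote
the derivative with respect to its azimuth $\phi$. The ray projects to a
timelike geodesic of $R^{-2}[-(\theta^0)^2+(\theta^1)^2]$ with proper time
$\phi$. If $\zeta$ is its rapidity relative to the matter, then
\begin{equation}\label{eq:geo}
\begin{gathered}
r'=\frac{R\sinh\zeta}{uG},\qquad R'=R(Y\sinh\zeta-u\cosh\zeta),\\
\zeta'=(Y-RY_R)\cosh\zeta-\Big(u-Ru_R-\frac{Ru_r}{uGY}\Big)\sinh\zeta .
\end{gathered}
\end{equation}
The two brackets in the last equation are the coefficients of
$\dd(\theta^0/R)$ and $\dd(\theta^1/R)$ along
$R^{-2}\theta^0\wedge\theta^1$.

A ray is \emph{outgoing} in the cloud where $r$ increases. Under (A) we
have $\zeta'>0$ at $\zeta=0$, so an outgoing ray stays outgoing. With
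$w=\coth\zeta$, such a ray satisfies
\begin{equation}\label{eq:Rw}
\begin{aligned}
\der Rr&=uG(Y-uw),\\
\der wr&=-(w^2-1)\frac{uG}R\Big[(Y-RY_R)w-u+Ru_R+\frac{Ru_r}{uGY}\Big].
\end{aligned}
\end{equation}
Outgoing radial rays are the solutions with $w\equiv1$.

The energy relative to the Kodama field \cite{kodama} (compare
\cite{osz}) and the affine derivative of $R$ are
\[
E=\frac{Y\cosh\zeta-u\sinh\zeta}R,\qquad
j=\frac{Y\sinh\zeta-u\cosh\zeta}R .
\]
Set
\[
V=\frac\chi{R^2},\qquad f=1-\frac{3\Psi}R+\Psi_R,\qquad N=\frac{\Psi_r}{uGY}.
\]
Then $E^2=j^2+V$ and $V_R=-2f/R^3$, and \eqref{eq:geo} gives
\begin{equation}\label{eq:Ej}
RE'=-N\sinh\zeta\cosh\zeta,\qquad Rj'=f-N\sinh^2\zeta .
\end{equation}
Both $E$ and $j$ are continuous across $\Sigma$. Outside the cloud
\eqref{eq:Ej} holds with $N=0$ and $\Psi=M$, and $b=1/E$ is the impact
parameter. Radial rays have $b=0$.

In the untrapped region $\chi>0$ we have $E>0$ and $0<v<1$. Put $c=j/E$
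and $h=\Psi_r/(R-2\Psi)=-\frac12\partial_r\log V$. Then
$w=(1+vc)/(v+c)$, and an outgoing ray obeys
\begin{equation}\label{eq:RE}
\der Rr=G\chi\,\frac{vc}{v+c},\qquad\der{\log E}r=-h\,(1+vc).
\end{equation}

\subsection{Classification of the singular rays}
Define $u_c<u_2<u_1$ as follows. For $n\le2$ they are $0$, $\sqrt{2/3}$
and $1$. For $n=3$, $u_c$ and $u_1$ are the roots in $(0,1)$ of
$\omega u^3(1-u)=2+u$, and $u_2$ is the larger positive root of
$\omega u^3(2-3u^2)=4$. In both cases let $w_2=2u_2/(2-u_2^2)$.

\begin{teo}\label{thm:class}
Every singular ray is outgoing and untrapped for small $r$. As $r\to0$ it
behaves in exactly one of the following ways.
\begin{enumerate}
\item[(I)] $(u,w)\to(u_1,1)$ and $\phi$ has a finite limit. If the ray is
nonradial, $\Psi E\to\infty$. These rays form an open set of solutions of
\eqref{eq:Rw} in $w\ge1$.
\item[(II)] $(u,w)\to(u_2,w_2)$, with $w_2>1$, and $\phi\to-\infty$.
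Moreover $\Psi E$ tends to a finite limit, at least $1/(3\sqrt3)$, which
is the same for all these rays.
\item[(III)] The ray is radial and $u\to u_c$. There is exactly one such
ray, the Cauchy horizon $R=R_c(r)$. Every other singular ray satisfies
$R<R_c$ as long as it is outgoing.
\end{enumerate}
In classes {\rm(I)} and {\rm(II)}, $R\sim\alpha r^3/u_1^2$ and
$R\sim\alpha r^3/u_2^2$ respectively.
\end{teo}

\begin{proof}
As $r\to0$ and $R/r\to0$, Taylor expansion gives
\begin{equation}\label{eq:exp}
\begin{gathered}
Ru^2\sim2\Psi\sim\alpha r^3,\qquad\frac{ru_r}u\to\frac32,\qquad
\frac{Ru_R}u\to-\frac12,\\
\frac{r\Psi_r}\Psi\to3,\qquad\frac{R\Psi_{rR}}{\Psi_r}\to0,\qquad
\Psi_R\to0,\qquad RY_R\to0 .
\end{gathered}
\end{equation}
Euler's identity for the cubic part of $Ru^2$ gives
$ru_r+Ru_R=(1+O(r))u$. Hence $rG_R=(1+O(r))\,\partial_R(R/u)$, and
integration from $R=0$ yields
\begin{equation}\label{eq:eps}
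\frac1\varepsilon:=\frac{ruG}R=1+O(r)+(1+o(1))X,\qquad
X:=\frac{\xi r^nu}R\sim\omega r^{n-3}u^3 .
\end{equation}

\emph{Step 1: a priori bounds.} Condition (A) holds near the origin. On a
singular ray $r$ increases at arbitrarily early times, so the ray is
outgoing there. Where $\chi\le0$ we have $\dd R/\dd r\le0$, $\chi_R>0$ and
$\chi_r<0$, so $\chi$ decreases along the ray. If $\chi\le0$ at
arbitrarily small $r$, then $R$ is nonincreasing near $r=0$, which
contradicts $R\to0$. The ray is therefore initially untrapped, that is,
$u<Y$.

Let $y=(R/r)^{3/2}$. By \eqref{eq:Rw} and \eqref{eq:eps},
\[
r\der yr\le\frac32\Big(\frac Y\varepsilon-1\Big)y
=O(r)\,y+\frac32\xi\sqrt\alpha\,r^n(1+o(1)).
\]
Since $y\to0$, integration gives
$y\le\frac3{2n}\xi\sqrt\alpha\,r^n(1+o(1))$. Equivalently,
\begin{equation}\label{eq:apriori}
X\ge\tfrac23n-o(1),\qquad\text{and in particular}\qquad R\le Cr^{1+2n/3}.
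\end{equation}
This estimate keeps $R/r$ small, so by continuity it persists up to a
radius independent of the ray. The error terms are thus uniform over
singular rays.

Define $s$ by $\dd s=-(uG/R)\,\dd r$, so that $s\to+\infty$ as $r\to0$.
Then \eqref{eq:Rw} becomes
\begin{equation}\label{eq:uw}
\begin{aligned}
\der us&=\tfrac12u\,\big[1-3\varepsilon-uw+o(1)w\big],\\
\der ws&=(w^2-1)\big[w-\tfrac32u(1-\varepsilon)+o(1)w\big].
\end{aligned}
\end{equation}
If $w\ge7/4$ at an untrapped point with $r$ small, then $w$ blows up at
finite $s$. So $w<7/4$ at such points of a singular ray.

\emph{Step 2: the limit system.} For $n=3$, \eqref{eq:apriori} bounds $u$
away from zero, and $\varepsilon=\varepsilon_0(u)+o(1)$ with
$\varepsilon_0=1/(1+\omega u^3)$.

For $n\le2$ we use
\[
\der{\log X}s=\frac32(1-uw)-\frac{n+3/2}{1+X}+o(1).
\]
Here $u=o(1)$ while $X$ is bounded. So for large $s$ the right side has a
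positive lower bound when $X$ lies in a given compact subset of
$(2n/3,\infty)$. By \eqref{eq:apriori}, either $X\to2n/3$ or $X\to\infty$.
In the first case $u\to0$, and boundedness of $w$ forces $w\equiv1$; this
is class (III). In the second case $\varepsilon\to\varepsilon_0:=0$. Then
$\dd u/\dd s\ge u/20$ for $u\le1/2$ and large $s$, so eventually
$u\ge1/2$.

It remains to study bounded solutions, with $u$ bounded away from zero, of
an $o(1)$ perturbation of
\begin{equation}\label{eq:lim}
\der us=\frac{u^2}2\big(P(u)-w\big),\qquad
\der ws=(w^2-1)\big(w-Q(u)\big),
\end{equation}
where $P=(1-3\varepsilon_0)/u$ and $Q=\frac32u(1-\varepsilon_0)$. We need
three properties:
\begin{itemize}
\item $P>1$ on $(u_c,u_1)$, and $P<1$ outside $[u_c,u_1]$;
\item $Q$ is increasing, and $Q(u_c)<1<Q(u_1)$;
\item $P>Q$ on $(u_c,u_2)$, $P<Q$ for $u>u_2$, and $P(u_2)=Q(u_2)=w_2>1$.
\end{itemize}
For $n\le2$ they are immediate. For $n=3$, $P-1$ has the sign of
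$\omega u^3(1-u)-2-u$. The function $(2+u)/(u^3(1-u))$ has a single
critical point in $(0,1)$, a minimum equal to $\omega_{\rm crit}$ at
$\sqrt3-1$. Thus $u_c<\sqrt3-1<u_1$. Where $P=1$ one has $Q=u(2+u)/2$,
which gives the second property. Finally, $P-Q$ has the sign of the
unimodal function $\omega u^3(2-3u^2)-4$, and it is positive at $u_c$ and
negative at $u_1$.

\emph{Step 3: convergence.} Let $L$ be the limit set of the solution. It
is compact and invariant under \eqref{eq:lim}, as for any bounded solution
of an asymptotically autonomous system \cite{markus}.

Suppose $\bar w>\max\{P(\bar u),Q(\bar u),1\}$. For large $s$ the quadrant
$\{u\le\bar u,\ w\ge\bar w\}$ cannot be left, and in it $w$ grows without
bound. Hence $w\le\max\{P,Q,1\}$ on $L$.

Suppose next $1<\bar w<\min\{P(\bar u),Q(\bar u)\}$, and call
$[\bar u,2]\times[1,\bar w]$ a \emph{trap}. In a trap $R=O(r^3)$, so
\eqref{eq:uw} applies to every solution of \eqref{eq:Rw} with $r$ small.
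Such a solution cannot leave the trap as $s$ increases, so it continues to
$r=0$ and is singular. Along it $w-1$ decays exponentially in $s$, and
therefore $u\to u_1$. Each trap is a neighborhood of $(u_1,1)$ in
$\{w\ge1\}$, which proves the openness in (I).

If $L$ meets $\{w<\min\{P,Q\}\}$, the solution enters a trap. Otherwise
\begin{equation}\label{eq:strip}
\min\{P,Q\}\le w\le\max\{P,Q,1\}\qquad\text{on }L .
\end{equation}
At a point of $L$ with $u\notin[u_c,u_1]$ we have $w\ge1>P$. If
$u_c<u<u_2$ then $w\le P$, and if $u_2<u<u_1$ then $w\ge P$. Equality is
impossible in these two cases, because the orbit of \eqref{eq:lim} through
the point would cross $w=P(u)$ and violate \eqref{eq:strip}. So on $L$,
away from the levels $u_c,u_2,u_1$, the derivative $\dd u/\dd s$ is
nonzero and its sign depends only on $u$. For large $s$ each of the other
levels is thus crossed in one direction only, and $u$ converges. By
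invariance $w=P(u)$ on $L$. Hence $L$ is one of the equilibria $(u_1,1)$,
$(u_2,w_2)$, $(u_c,1)$. Near the last one $w-1$ increases with $s$ unless
it vanishes, so a ray tending to it is radial.

\emph{Step 4: the Cauchy horizon.} Fix a small $r_0$. Singular radial rays
reaching $r_0$ exist, because there are traps. By \eqref{eq:apriori} their
supremum $R_c$ is again a singular radial ray. By openness it is not of
class (I), so it is of class (III). For uniqueness we compute
\begin{equation}\label{eq:contr}
R\,\partial_R\frac{uG(Y-u)}R=\frac{uG}R
\Big[\frac u2-\frac32(1-\varepsilon)(1-u)+o(1)\Big].
\end{equation}
Between two rays of class (III), the bracket tends to $-3n/(2n+3)$ if
$n\le2$, and to $(u_c^2+2u_c-2)/2<0$ if $n=3$. So the absolute value of
the logarithm of their ratio is nonincreasing in $r$. It tends to zero as
$r\to0$, so the two rays coincide. Rays of classes (I) and (II) start
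below $R_c$. They stay below it because their slope is at most the radial
one.

\emph{Step 5: azimuth and energy.} The claims on $\phi$ follow from
$\dd\phi/\dd s=-\sqrt{w^2-1}$. For the energy we use
$RE=(Yw-u)/\sqrt{w^2-1}$. In class (II), with $\mu=u_2^2$,
\[
(2\Psi E)^2\to\frac{\mu^5}{8\mu-4-\mu^2}\ge\frac4{27}.
\]
The inequality holds because $27\mu^5+4\mu^2-32\mu+16$ is convex for
$\mu>0$ and has a double zero at $2/3$. In class (I) with $n=3$ we have
$u_1<1$, so $RE\to\infty$. In class (I) with $n\le2$,
\[
r\der{\log E}r=-\frac{r\Psi_r\,w}{RY(Yw-u)}\to-\infty ,
\]
so again $r^3E\to\infty$.
\end{proof}

\begin{rem}
For $n=3$ the three classes are those constructed in
\cite[Proposition 3.2]{g}, with $x_i=\alpha/u_i^2$. The theorem shows that
there are no other singular rays. For generic dust, the system
\eqref{eq:lim} with $\varepsilon_0=0$, its two equilibria and the
existence of class (I) are in \cite{osz}. For $n\le2$ the rays of class
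(II) satisfy $R/\Psi\to3$: they unwind from the photon sphere of the mass
they enclose. Their existence is shown in Remark \ref{rem:small}.
\end{rem}

\section{The singularity seen from far away}\label{sec:far}

\subsection{Shape and size of the image}
From now on the singularity is \emph{globally naked}: the Cauchy horizon
reaches $\Sigma$ at a radius $R_b=R_c(r_b)>R_h$. Let
\[
W=\{0<r\le r_b,\ 0<R\le R_c(r)\}.
\]
Consider a static observer at $R_0>\max\{r_b,3\sqrt3M_\infty\}$. A ray of
impact parameter $b$ is seen at an angle $\vartheta$ from the radial
direction, with $\sin\vartheta=b\sqrt{\chi(R_0)}/R_0$. As in \cite{nki,g},
we follow a ray through the cloud and then through the exterior. A
singular ray is \emph{detected} if it crosses $\Sigma$ once and then
reaches $R_0$. For a vacuum exterior no singular ray can arrive in any
other way (Remark \ref{rem:return}).

Let $b_c^{-2}$ be the maximum of $V$ in the exterior, attained at some
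$R_p$. Thus $b_c$ is the radius of the shadow of the final black hole.
Since $0<M\le M_\infty$, we have $R_p<b_c\le3\sqrt3M_\infty$.

For $R_h<\rho\le R_b$ and $0\le b<b_c$, let $\gamma(\rho,b)$ be the ray
that leaves $\Sigma$ at radius $\rho$ with $R$ increasing and impact
parameter $b$. If $T_\Sigma(\rho)$ is the time at which $\Sigma$ has
radius $\rho$, this ray arrives at
\begin{equation}\label{eq:T}
\TT(\rho,b)=T_\Sigma(\rho)+\int_\rho^{R_0}\frac{\dd R}{\chi\sqrt{1-b^2V}} .
\end{equation}
The function $\TT$ is strictly decreasing in $\rho$ and strictly
increasing in $b$. It tends to $+\infty$ as $\rho\to R_h$. The observer
crosses the Cauchy horizon at $T_0=\TT(R_b,0)$.

\begin{teo}\label{thm:disc}
Assume {\rm(A)}, {\rm(B)} and {\rm(C)} on $W$. There is a continuous,
strictly increasing bijection $B:[T_0,\infty)\to[0,b_c)$ with the
following property. The singular rays detected at a time $T>T_0$ are
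exactly the rays that arrive moving outwards with $b\le B(T)$. Those with
$b<B(T)$ are of class {\rm(I)}, and those with $b=B(T)$ are of class
{\rm(II)}.

In particular this holds for dust, with $b_c=3\sqrt3M$ and no restriction
on $r_b$.
\end{teo}

We begin with a fact that needs none of (A), (B), (C). Traced backwards, a
radial ray through $(r_b,\rho)$ with $R_h\le\rho<R_b$ stays below $R_c$.
It cannot reach $R=0$ at positive $r$, since $\dd R/\dd r<0$ near there.
So it is singular, of class (I). Along radial rays
\[
\der\chi r=\chi_r+\frac{uG\chi_R}{Y+u}\,\chi,\qquad\chi_r\le0 .
\]
Hence $\chi>0$ on the region $W_+$ swept by the rays $\gamma(\rho,0)$,
$R_h<\rho\le R_b$. An outgoing nonradial ray that exits at such a $\rho$
lies above $\gamma(\rho,0)$ for $r<r_b$. Traced backwards, it therefore
stays in $W_+$ as long as $R\le R_c$.

At untrapped points, and for $E^2\ge V$, define
\[
\EE(r,R)^2=\max_{0<\sigma\le R}V(r,\sigma),\qquad
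\Lambda(r,R,E)=h\Big(1+v\sqrt{1-V/E^2}\Big).
\]
The next two lemmas use (B) and (C) only for the values of $r$ involved.

\begin{lem}\label{lem:mono}
Let $r<r_b$, $\sigma<R\le R_c(r)$, $\chi(r,\sigma)>0$ and
$E\ge\EE(r,R)$. Then
\[
\Lambda(r,R,E)\le(\sigma/R)^{1/50}\Lambda(r,\sigma,E).
\]
\end{lem}

\begin{proof}
By (B), the interval $[\sigma,R]$ is untrapped. By continuity we may take
$E>\EE(r,R)$, so that $c=\sqrt{1-V/E^2}>0$ on it. We show that
$R\partial_R\log\Lambda\le-1/50$ at each of its points. Condition (C)
gives
\[
R\,\partial_R\log h=\frac{R\Psi_{rR}}{\Psi_r}-\frac{1-2\Psi_R}\chi
\le-\frac3{5\chi}.
\]
Also $R\,\partial_Rc=f(1-c^2)/(\chi c)$. Where $f\le0$, (B) shows that
$1+vc$ is nonincreasing, and the claim follows.

Let $f>0$ at the point $R$. By \eqref{eq:wec}, $R(1-f)=3\Psi-R\Psi_R$ is
positive and nondecreasing in $R$. Let $a<R$ be its value at our point.
Then $f(r,x)\ge1-a/x$ for $a\le x\le R$. Since $E^2\ge V(r,a)$,
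\[
\frac{\chi c^2}{1-c^2}=R^2(E^2-V)\ge R^2\int_a^R\frac{2(x-a)}{x^4}\,\dd x
=\frac{f^2(3-2f)}{3(1-f)^2}.
\]
Now $\Psi_R\ge0$ gives $\chi\le(1+2f)/3$, and
$(1-f)^2(1+2f)=1-f^2(3-2f)$. It follows that $c^2\ge f^2(3-2f)$. Using (B),
$v<1$ and $0<f<1$, we obtain
\[
\chi R\,\partial_R\log(1+vc)\le\frac{f(1-c)}c
\le\frac1{\sqrt{3-2f}}-f\le\frac1{\sqrt3}.
\]
The claim follows from $\frac35-\frac1{\sqrt3}>\frac1{50}$ and $\chi\le1$.
\end{proof}

\begin{lem}\label{lem:barrier}
Let a nonradial singular ray be outgoing and untrapped on $(0,r_1]$, with
$r_1\le r_b$. Then
\begin{equation}\label{eq:barrier}
E(r)^2>V(r,\sigma)\qquad\text{for }0<r\le r_1,\quad0<\sigma<R(r).
\end{equation}
Moreover $j>0$ for small $r$. If $j(r_1)>0$, then $j>0$ on $(0,r_1]$.
\end{lem}

\begin{proof}
Along the ray let $D=\log(\EE/E)$. Since $\Psi_R\ge0$, we have
$\EE\le1/(3\sqrt3\,\Psi(r,0))$. Theorem \ref{thm:class} then gives
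$\limsup_{r\to0}D\le0$.

Suppose that \eqref{eq:barrier} fails at $r_2$. Then $D(r_2)\ge0$, and
$\EE^2=V(r_2,\sigma)$ for some $\sigma<R(r_2)$. Fix this $\sigma$ and put
$\bar E=\max\{E,\EE\}$. For $r$ slightly below $r_2$, \eqref{eq:RE} and
Lemma \ref{lem:mono} give
\begin{align*}
\der{}r\log\frac{\sqrt{V(r,\sigma)}}E
&\le-h(r,\sigma)+\Lambda(r,R,\bar E)\\
&\le-h(r,\sigma)+(\sigma/R)^{1/50}\Lambda(r,\sigma,\bar E)<0 .
\end{align*}
The last step holds because $\Lambda(r,\sigma,\bar E)/h(r,\sigma)\to1$ as
$r\to r_2$. The function differentiated is at most $D$, with equality at
$r_2$. So $D(r)>D(r_2)\ge0$ just below $r_2$. Consequently $D$ attains a
positive maximum on $(0,r_2]$. At the maximum point \eqref{eq:barrier}
fails again, and the same argument produces larger values of $D$. This
contradiction proves \eqref{eq:barrier}.

At a zero of $j$ we have $V=E^2$, so \eqref{eq:barrier} gives $f\le0$. If
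$r<r_b$, then $j'<0$ there by \eqref{eq:Ej}. Thus $j$ can only pass from
positive to negative values. It is positive at arbitrarily small $r$,
because $R\to0$.
\end{proof}

We can now identify the candidates for detection. A detected nonradial ray
is outgoing in the cloud by (A), and it exits at some $\rho\in(R_h,R_b)$.
If $b\ge b_c$, then \eqref{eq:barrier} gives $\rho\le R_p$, and the ray
cannot pass $R_p<R_0$. So $b<b_c$. Then $j$ has no zero outside the cloud,
so it is positive there, and by Lemma \ref{lem:barrier} it is positive
along the whole ray. The detected rays are therefore exactly the singular
ones among the $\gamma(\rho,b)$.

\begin{lem}\label{lem:order}
Let $\gamma_1=\gamma(\rho_1,b_1)$ be singular. Let
$R_h<\rho_2\le\rho_1$ and $0<b_2\le b_1$, with
$(\rho_2,b_2)\ne(\rho_1,b_1)$. Then $\gamma_2=\gamma(\rho_2,b_2)$ is
singular and of class {\rm(I)}.
\end{lem}

\begin{proof}
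On the open set $\{\chi>0,\ R<R_c,\ E>\EE\}$, rays with $j>0$ solve
\eqref{eq:RE} in the form
\[
\der Rr=F(r,R,E),\qquad\der{\log E}r=-\Lambda(r,R,E).
\]
Both $F$ and $\Lambda$ are nondecreasing in $E$, and
$\partial_R\Lambda<0$ for $r<r_b$ by Lemma \ref{lem:mono}. Write
$R_i(r),E_i(r)$ for the two rays. By Lemma \ref{lem:barrier}, the open set
contains all untrapped points with $R\le R_1(r)$ and $E\ge E_1(r)$.

Put $x=R_1-R_2$ and $z=\log(E_2/E_1)$. We take differences along the path
$(R_1,E_1)\to(R_2,E_1)\to(R_2,E_2)$. In and near the quadrant $x,z\ge0$
this gives
\[
-\der xr=p_{11}x+p_{12}z,\qquad-\der zr=p_{21}x+p_{22}z .
\]
The coefficients are continuous, $p_{12},p_{22}\ge0$, and $p_{21}>0$ for
$r<r_b$. A linear system with nonnegative off-diagonal coefficients
preserves the quadrant (Kamke's principle, see \cite{smith}). So
$x,z\ge0$ as $r$ decreases. In particular $\gamma_2$ has $j>0$, hence
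$w<1/v$, and it lies between $\gamma(\rho_2,0)$ and $\gamma_1$. It
therefore continues to $r=0$ and is singular.

Since $(x,z)\ne(0,0)$ at $r_b$, the second equation shows that $z$ is
positive for $r<r_b$ and does not decrease as $r\to0$. By Theorem
\ref{thm:class}, the limit of $\Psi E$ on $\gamma_2$ then exceeds the
value belonging to class (II). So $\gamma_2$ is of class (I).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:disc}]
A limit of detected rays is singular. Indeed they all satisfy $R\le R_c$
and $uw\le Y$. These bounds confine $(R,w)$ to a compact set when $r$
ranges over a compact subset of $(0,r_b]$.

Fix $0<b<b_c$. As $\rho\to R_h$, the data $(R,w)$ of $\gamma(\rho,b)$ at
$r_b$ tend to $(R_h,1)$, uniformly in $b$. These are the data of a radial
ray of class (I). By openness, $\gamma(\rho,b)$ is singular for $\rho$
near $R_h$. Lemma \ref{lem:order} and the previous paragraph now show that
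it is singular exactly for $\rho$ in an interval $(R_h,\rho_*(b)]$. By
Theorem \ref{thm:class}, $\rho_*(b)<R_b$. By Lemma \ref{lem:order}, the
rays with $\rho<\rho_*(b)$ are of class (I), and $\rho_*$ is
nonincreasing. The ray with $\rho=\rho_*(b)$ is of class (II), because
class (I) is open.

The function $\rho_*$ is upper semicontinuous because limits of detected
rays are singular. It is lower semicontinuous by openness. Openness at the
radial rays gives $\rho_*(b)\to R_b$ as $b\to0$. Hence
\[
T_*(b)=\TT(\rho_*(b),b)
\]
is continuous and strictly increasing, and it tends to $T_0$ as $b\to0$.

We claim that $T_*\to\infty$ as $b\to b_c$. Let $\rho_\infty$ be the limit
of $\rho_*$; by the uniformity noted above, $\rho_\infty>R_h$. The
limiting ray is singular and exits at $\rho_\infty$ with $E=1/b_c$. So
\eqref{eq:barrier} gives $\rho_\infty\le R_p$. Since
$1-b_c^2V=O((R-R_p)^2)$, the integral in \eqref{eq:T} diverges by Fatou's
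lemma. This proves the claim.

Let $B$ be the inverse of $T_*$, with $B(T_0)=0$. The outward ray of
impact parameter $b\in(0,b_c)$ arriving at time $T$ is a detected singular
ray exactly when $T\ge T_*(b)$, that is, when $b\le B(T)$. Equality
corresponds to $\rho=\rho_*(b)$. The radial rays arriving after $T_0$ are
of class (I).
\end{proof}

\begin{rem}\label{rem:small}
By \eqref{eq:exp} and \eqref{eq:apriori}, conditions (A), (B), (C) hold on
$W$ whenever $r_b$ is small, whatever the pressures. Any solution of
Section \ref{sec:model} can be truncated at such an $r_b$ and given an
exterior with $M=O(r_b^3)$. The result is globally naked. So in all the
cases \eqref{eq:naked}, class (II) contains a one-parameter family of
rays.
\end{rem}

\subsection{The bound $3\sqrt3M$}
The upper bound on the size survives without (B) and (C). Let
\[
\mu=\frac{2\Psi}R,\qquad S(\mu)=\big(1-\tfrac32\mu\big)\sqrt{1+3\mu},
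\qquad\text{so that}\quad1-S^2=\tfrac{27}4\mu^2(1-\mu).
\]
In the Schwarzschild metric, $S$ is the cosine of Synge's angular radius
of the shadow \cite{synge}.

\begin{teo}\label{thm:bound}
Assume {\rm(A)} on $W$. Let a nonradial singular ray leave the cloud at a
radius larger than $R_h$. Then $c>S(\mu)$ along it in the cloud, and
afterwards as long as it stays outside the cloud and the horizon. In
particular, every detected ray has $b<3\sqrt3\,M(R_0)$.
\end{teo}

\begin{proof}
In the cloud the ray is outgoing and lies in $W_+$. For small $r$ Lemma
\ref{lem:barrier} applies, so $c>0$. If $\mu\ge2/3$, this gives $c>S$. If
$\mu<2/3$, take $\sigma=3\Psi(r,R)$ in \eqref{eq:barrier}. Since
$\Psi_R\ge0$, we get $E^2>1/(27\Psi^2)$, which is $c^2>S^2$. So the
inequality holds initially.

Put $e=RE=\sqrt{\chi/(1-c^2)}$ and
$k=-\dd S/\dd\mu=27\mu/(4\sqrt{1+3\mu})$. From \eqref{eq:geo} and
\eqref{eq:Ej},
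\[
c'=\frac fe-\frac{Nu\sinh\zeta}{e^2},\qquad
\mu'=2NY\sinh\zeta+(2\Psi_R-\mu)ec .
\]
Therefore
\[
e\,(c-S)'=\big[1-\tfrac32\mu-\mu ke^2c\big]+\Psi_R\big[1+2ke^2c\big]
+\frac{N\sinh\zeta}e\big[2ke^2Y-u\big].
\]
At $c=S$ one has $ke^2=1/(\mu\sqrt{1+3\mu})\ge1/2$. The first bracket then
vanishes, the second equals $2\chi/\mu>0$, and the third is at least
$Y-u>0$. The brackets are smooth in $c\in(-1,1)$. So on any compact piece
of the ray, $(c-S)'\ge-K(c-S)$ for some constant $K$, as long as $c\ge S$.
Thus $c-S$ stays positive. At $R_0$ we have $S>0$, and $c^2>S^2$ reads
$b^2<27M(R_0)^2$.
\end{proof}

By Theorem \ref{thm:disc}, the constant $3\sqrt3$ is sharp for each
globally naked dust cloud. For the shadow of a static black hole the
corresponding bound is known \cite{yl}.

\begin{rem}\label{rem:return}
If $M$ is constant and (A) holds, no singular ray returns to the cloud
outside the horizon. Indeed $\Sigma$ contracts, so a returning ray has
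$j\le0$ where its radius is largest. By Theorem \ref{thm:bound} it stays
in $R<3M$, where $f/R$ is increasing in $R$. Let
$\eta=\operatorname{artanh}c$ on the ray and
$\eta_\Sigma=\operatorname{artanh}v$ on $\Sigma$. On the ray
$\dd\eta/\dd T=f/R$, while (A) says that $\dd\eta_\Sigma/\dd T>-f/R$ on
$\Sigma$. So $\eta+\eta_\Sigma$, which equals $\zeta>0$ at the exit,
increases with $T$. The tortoise distance between the ray and $\Sigma$ has
derivative $c+v>0$, and it cannot return to zero.
\end{rem}

\subsection{Rate of growth}
For $n\le2$ let $Z_c=\exp\int_0^{r_b}h(1+v)\,\dd r$, with the integral
taken along the Cauchy horizon. It converges, because there
$h=O(r^{1-2n/3})$.

\begin{prop}\label{prop:rates}
Under the hypotheses of Theorem \ref{thm:disc},
\[
B(T)\sim\kappa\,(T-T_0)^{3/n}\qquad\text{as }T\downarrow T_0,
\]
where
\[
\kappa=\begin{cases}
\dfrac{3\sqrt3}2\,\alpha Z_c\Big(\dfrac n{\xi Z_c}\Big)^{3/n},&n=1,2,\\[3mm]
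\dfrac{(2-2u_c-u_c^2)(2-3u_2^2)}{2(1-u_c)\sqrt{8u_2^2-4-u_2^4}},&n=3.
\end{cases}
\]
If $M$ is constant, then for large $T$ the difference $3\sqrt3M-B(T)$ lies
between two positive multiples of $\exp(-T/(3\sqrt3M))$.
\end{prop}

\begin{proof}
Let $T_0+U$ be the arrival time of the outgoing radial ray through a given
point. Then $U=0$ on the Cauchy horizon, and $U_r+uG(Y-u)U_R=0$ on $W_+$.
Put $Z=-u(Y-u)U_R$. By \eqref{eq:T}, $Z=1$ on $\Sigma$. Differentiating
the equation for $U$ with respect to $R$ gives $\dd\log Z/\dd r=-h(1+v)$
along radial rays. Along an outgoing nonradial ray in $W_+$ it follows
that
\begin{equation}\label{eq:U}
\der Ur=\frac{ZuG(w-1)}{Y-u},\qquad
\der{}r\log\frac EZ=hv(1-c)+u^2G(w-1)\,\partial_R\log Z .
\end{equation}

Let $\gamma_T$ be the ray of class (II) arriving at time $T$, and let
$b=B(T)$. As $T\downarrow T_0$, it converges to the Cauchy horizon on each
interval $[r_0,r_b]$, with $w-1=O(b^2)$. This portion and the exterior
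contribute $O(b^2)$ to the increase of $U$.

Let $u_*=1/2$ if $n\le2$, and $u_*=u_c+\delta$ with $\delta>0$ small if
$n=3$. Take $r_0$ small, with $u<u_*$ on the Cauchy horizon for
$r\le r_0$. Let $r_*$ be the largest $r\le r_0$ at which $u=u_*$ on
$\gamma_T$. Then $r_*\to0$ as $T\downarrow T_0$. Let $\Omega_T$ be the
region between $\gamma_T$ and the Cauchy horizon for $r\ge r_*$. Radial
rays starting in $\Omega_T$ stay in it as $r$ increases.

Differentiation shows that \eqref{eq:lim} has the first integral
\[
I=\frac{u^2(w-u)}{\sqrt{w^2-1}}\quad(n\le2),\qquad
I=\frac{(1+\omega u^3)(Pw-1)}{3\sqrt{w^2-1}}\quad(n=3).
\]
We claim that its value on $\gamma_T$ at $r_*$ tends to $I_2=I(u_2,w_2)$.
Set $s=0$ at $r_*$. The bounds of Steps 1 and 2 in the proof of Theorem
\ref{thm:class} hold uniformly for $s\ge0$; for $n\le2$, note that
$\dd u/\dd s>0$ at $u=1/2$. So every sequence of these rays has a
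subsequence converging to a bounded solution of \eqref{eq:lim} with
$u(0)=u_*$. By Step 3, this solution satisfies $w\le\max\{P,Q,1\}$ and
tends to an equilibrium. The equilibrium is not $(u_1,1)$, since
$\gamma_T$ would then enter a trap. It is not $(u_c,1)$, since the
solution would be radial and would then tend to $(u_1,1)$. So it is
$(u_2,w_2)$, which proves the claim.

\emph{The case $n\le2$.} Here $I_2=2/(3\sqrt3)$, so
$1/E(r_*)\sim\frac{3\sqrt3}2\alpha r_*^3$. On $[r_*,r_0]$ we have
$uw\le7/8$ along $\gamma_T$. Hence
$\dd R/\dd r\ge uG/10\ge C^{-1}r^{n+1/2}R^{-1/2}$, and so
$R^{3/2}\ge C^{-1}r^{n+1/2}(r-r_*)$. For $r\le r_0$ this gives
\[
h\le Cr^2/R\le C(r-r_*)^{-2/3}\qquad\text{on }\Omega_T .
\]
This bound is uniformly integrable, and $\Omega_T$ shrinks to the Cauchy
horizon. So $Z$ is bounded on $\Omega_T$, $Z(r_*,\cdot)\to Z_c$ uniformly,
and $bE(r_*)\to Z_c$ by \eqref{eq:RE}. Since $X\to2n/3$ on the Cauchy
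horizon, the value of $U$ on $\gamma_T$ at $r_*$ is
\[
U_*=\int_{R(r_*)}^{R_c(r_*)}\frac{Z\,\dd R}{u(Y-u)}
\sim\frac{Z_c\,\xi r_*^n}n .
\]
Also $\cosh\zeta\ge RE/Y$ and $E\ge1/b$, so $w-1\le Cb^2/R^2$. By
\eqref{eq:U}, the later increase of $U$ is $O(b^2/R(r_*))=O(r_*^3)$. Thus
$T-T_0\sim Z_c\xi r_*^n/n$ and $b\sim\frac{3\sqrt3}2\alpha Z_cr_*^3$.
Eliminating $r_*$ gives the result.

\emph{The case $n=3$.} We let $T\downarrow T_0$ first and $\delta\to0$
afterwards; the constants below do not depend on $\delta$. At $r_*$ we
have $w\le P(u_*)+o(1)=1+O(\delta)$. Since $Q(u_c)<1$, \eqref{eq:uw} gives
$w-1\le C\delta(r_*/r)^p$ for $r\ge r_*$, with some $p>0$. By
\eqref{eq:contr}, variations of $\log R$ among radial rays in $\Omega_T$
also decay like a power of $r$. Together with
$R\partial_R[h(1+v)]=O(1/r)$, this gives $|R\partial_R\log Z|\le C$ on
$\Omega_T$.

The right side of the second equation in \eqref{eq:U} is therefore
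$O((w-1)/r)$. So $Z=(1+O(\delta))\,bE$ on $\gamma_T$ for $r\ge r_*$. Since
$RE(w-1)=O(\sqrt{w-1})$, the first equation shows that $U$ increases after
$r_*$ by $b\,O(\sqrt\delta)$. At $r_*$ we have
$R_c/R-1=(2\delta/u_c)(1+O(\delta))$, and so
\[
\frac{U_*}b=(1+O(\delta))\frac{E\,(R_c-R)}{u_c(1-u_c)}
=(1+O(\delta))\frac{2\delta}{u_c^2\sqrt{w^2-1}} .
\]
Expanding the first integral at the same point gives
\[
I=(1+O(\delta))\frac{2-2u_c-u_c^2}{u_c^2(1-u_c)}\,
\frac\delta{\sqrt{w^2-1}}+O(\sqrt\delta).
\]
Hence $(T-T_0)/b\to2(1-u_c)I_2/(2-2u_c-u_c^2)$. The result follows from
$I_2=\sqrt{8u_2^2-4-u_2^4}\,/(2-3u_2^2)$.

\emph{Late times.} Let $M$ be constant. The limiting ray in the proof of
Theorem \ref{thm:disc} has $c=|S|$ at its exit. By Theorem
\ref{thm:bound}, $S<0$ there, so $2M<\rho_\infty<3M$. Put
$\Delta=1-b^2/b_c^2$. Then $1-b^2V=\Delta+(1-\Delta)S^2$, and near $R=3M$
we have $\dd R/\chi=(3\sqrt3M+O(S))\,\dd S$. So \eqref{eq:T} gives
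$T_*(b)=-3\sqrt3M\log\Delta+O(1)$, which is the last assertion.
\end{proof}

\section{Concluding discussion}\label{sec:end}

Under (A), (B) and (C), a distant observer first sees the singularity as a
point, on crossing the Cauchy horizon. The point opens into a closed disc
that grows at every instant and tends to the shadow of the final black
hole. The rays inside the disc leave the centre after a finite winding,
and those on the rim after an infinite one. Thus the comparison between
the two families made in \cite[Proposition 4.1]{g}, for $n=3$ and small
clouds, holds at each observation time, for $n=1,2,3$, and for clouds of
any size obeying these conditions. Nonradial singular rays are infinitely
redshifted \cite{djd,g,osz}, so the disc appears as a shadow.

The late image depends on the exterior through $b_c$, whereas the early
image records the type of the singularity. Its radius grows linearly in
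time for $n=3$, and like $(T-T_0)^{3/2}$ for $n=2$, the case of generic
smooth dust.

Three questions are not settled here. We have not treated the threshold
$n=3$, $\omega=\omega_{\rm crit}$, where the three equilibria merge.
Conditions (B) and (C) are sufficient for a monotonically growing disc,
and we do not know whether large pressures can break the image into rings.
Finally, for a non-vacuum exterior we have considered only rays that cross
the surface of the cloud once.

\end{document}
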